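\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Curvature estimates without area bounds]{Curvature estimates without area bounds for stable free boundary minimal hypersurfaces in locally wedge-shaped manifolds}
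\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in ambient dimension at most seven, a complete two-sided stable free boundary minimal immersion into a Euclidean wedge is flat. The wedge angle is arbitrary and no area growth is assumed; at obtuse edges the hypersurface is taken to be $C^{1,1}$. We deduce a curvature estimate, independent of area, in every compact locally wedge-shaped manifold of dimension at most seven. The range of dimensions is optimal. We also show that the only obstruction to a uniform curvature bound is a twisting of the edge where the angle approaches $\pi/2$ from below.
\end{abstract}

\maketitle

\section{Introduction}

Curvature estimates for stable minimal hypersurfaces underlie the regularity and compactness theorems of min-max theory. By rescaling, they amount to Bernstein-type theorems. Assuming Euclidean area growth, Schoen, Simon and Yau \cite{SSY} proved that a complete two-sided stable minimal hypersurface in $\R^{n+1}$ is flat for $n+1\le6$. The case $n+1=7$ is due to Schoen and Simon \cite{SS} for embeddings and to Bellettini \cite{Bel} for immersions. The growth assumption is now known to be unnecessary. This is classical in $\R^3$ \cite{dCP,FCS,Pog}, and was proved by Chodosh and Li \cite{CL} in $\R^4$, by Chodosh, Li, Minter and Stryker \cite{CLMS} in $\R^5$, by Mazet \cite{Maz} in $\R^6$, and by Hong, Li and Wang \cite{HLW} in $\R^7$. Along a smooth boundary a blow-up limit can be reflected, so these results extend to free boundary minimal hypersurfaces (FBMHs); see \cite{GLZ,BLPS}.

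Along an edge, reflection produces a smooth hypersurface only when the angle is $\pi/k$. Edelen and Li \cite{EL} proved an Allard-type theorem in polyhedral domains. Li \cite{Li} obtained curvature estimates for area minimizers in certain polyhedra and asked about the stable case. Mazurowski and Wang \cite{MW} treated this question in locally wedge-shaped manifolds. Their curvature estimate holds for $3\le n+1\le6$, for embedded hypersurfaces with an area bound, and when each edge is either acute or is right-angled and satisfies a compatibility condition. It is the basis of their min-max theory \cite{MW2}, where they point out that dimension seven is missing. Yan \cite{Yan} removed the area growth from their Bernstein-type theorem for properly embedded hypersurfaces of wedges in $\R^4$. In this paper we remove the area bound, the embeddedness and the restriction on the angles, and we include dimension seven.

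We first fix some terminology; see Section \ref{sec:prelim} for the details. A locally wedge-shaped manifold $M$ has an interior, faces, and an edge $\bd^EM$. Along the edge two faces meet at an angle $\theta\in(0,\pi)$, which may vary. Let $A_\pm$ be the second fundamental forms of these faces and $\eta_\pm$ their outward co-normals. The \emph{twist} of the edge is the $1$-form
\[
\sigma=A_+(\eta_+,\cdot)-A_-(\eta_-,\cdot)\quad\text{on }\bd^EM .
\]
For example, if $M=\{\phi_-(t)\le\phi\le\phi_+(t)\}$ in cylindrical coordinates $(r,\phi,t)$ on $\R^3$, then $\theta=\phi_+-\phi_-$ and $\sigma(\bd_t)=\phi_+'+\phi_-'$. The compatibility condition of \cite{MW} is $\sigma=0$.

Our FBMHs $\Sigma$ are connected, immersed, two-sided and $C^{1,\alpha}$ up to their edge $\bd^E\Sigma$, and they may touch $\bd M$. We write $\nu$ for the unit normal, $A$ for the second fundamental form, $d$ for the intrinsic distance and $B_R(p)$ for intrinsic balls. We call $\Sigma$ \emph{$C^{1,1}$-to-edge} if $|A|$ is locally bounded, as is assumed throughout \cite{MW}. We call $\Sigma$ \emph{admissible} if $|A|$ is bounded near each of its edge points with $\theta>\pi/2$. If $M$ has no obtuse angles, every FBMH is admissible.

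The first result is a Bernstein-type theorem.

\begin{theorem}\label{thm:bern}
Let $3\le n+1\le7$ and let $\Omega\subset\R^{n+1}$ be a wedge domain of any angle $\theta\in(0,\pi]$. Then every complete admissible stable FBMH in $\Omega$ is flat.
\end{theorem}

The second result is a curvature estimate with no hypothesis on $M$. For $q\in\bd^E\Sigma$, put $\Lambda_\Sigma(q)=0$ if $\theta(q)\ge\pi/2$ and $|A|$ is bounded near $q$. Otherwise put
\[
\Lambda_\Sigma(q)=\frac{|\sigma_q(\nu)|}{\cos\theta(q)}\in[0,\infty],\qquad\text{with }\tfrac00=0 .
\]

\begin{theorem}\label{thm:main}
Let $3\le n+1\le7$ and let $M^{n+1}$ be a compact locally wedge-shaped manifold. There is $C=C(M)$ with the following property. Suppose that $\Sigma$ is an admissible stable FBMH in $M$, that $p\in\Sigma\setminus\bd^E\Sigma$, and that $B_R(p)$ has compact closure in $\Sigma$, where $R\in(0,1]$. Then
\[
|A|(p)\le\frac CR+C\min\Big\{\sup_{q\in\bd^E\Sigma\cap B_R(p)}\Lambda_\Sigma(q),\ \log^+\frac{R}{d(p,\bd^E\Sigma)}\Big\}.
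\]
\end{theorem}

Here the supremum of the empty set is $0$. The logarithmic bound gives uniform local $C^{1,\alpha}$ estimates for every $\alpha<1$. The other bound gives the following.

\begin{corollary}\label{cor:main}
In Theorem \ref{thm:main}, suppose that for some $\Lambda<\infty$
\begin{equation}\label{eq:star}
|\sigma_q|\le\Lambda\cos\theta(q)\quad\text{at every }q\in\bd^EM\text{ with }\theta(q)<\pi/2 .
\end{equation}
Then every $C^{1,1}$-to-edge stable FBMH satisfies
\begin{equation}\label{eq:CR}
|A|(p)\le C(M)/R .
\end{equation}
If $\theta\le\pi/2$ and $|\sigma|\le\Lambda\cos\theta$ on all of $\bd^EM$, then \eqref{eq:CR} holds for every stable FBMH.
\end{corollary}

Both cases treated in \cite{MW} satisfy the last hypothesis. Condition \eqref{eq:star} also allows all right and obtuse angles, whatever the twist. Finally, we show that the hypotheses above cannot be dropped.

\begin{theorem}\label{thm:sharp}
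\begin{enumerate}
\item[(i)] If $n+1\ge8$, every wedge domain in $\R^{n+1}$ contains a complete, smooth, non-flat stable FBMH.
\item[(ii)] If $n+1=3$ and \eqref{eq:CR} holds for all $C^{1,1}$-to-edge stable FBMHs in $M$, then \eqref{eq:star} holds for some $\Lambda$.
\item[(iii)] If $\theta\le\pi/2$ on $\bd^EM$ and \eqref{eq:CR} holds for all stable FBMHs in $M$, then $|\sigma|\le\Lambda\cos\theta$ on $\bd^EM$ for some $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:bern} builds on the Green function method of Hong, Li and Wang \cite{HLW}, which has its origins in \cite{CL,CCMMR}. The weighted identities of Section \ref{sec:bern} for $\tau=0$, and the idea of continuing an integrability exponent, are theirs. What we add is a second parameter. We use Green potentials of $\Delta+\tau|A|^2$ and continue in $\tau$ as well as in the exponent. The algebra then reduces to a short table that can be checked by hand. The theorem of \cite{HLW} is not used, and the argument gives another proof of it.

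We do not treat hypersurfaces that are merely $C^{1,\alpha}$ along an obtuse edge. Their curvature is expected to grow like $d(\cdot,\bd^E\Sigma)^{\pi/\theta-2}$, and we do not know whether Theorem \ref{thm:bern} extends to them.
\end{remark}

\subsection{Organization}
Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:edge} we estimate the curvature of a minimal graph near the edge. In Section \ref{sec:bern} we prove Theorem \ref{thm:bern} for hypersurfaces of bounded curvature. The main theorems are proved in Section \ref{sec:curv}. The appendices contain a Schauder estimate and the table of constants.

\section{Preliminary}\label{sec:prelim}

\subsection{Locally wedge-shaped manifolds}
For $\theta\in(0,\pi]$, let $W_\theta\subset\R^2$ be the sector $\{0\le\phi\le\theta\}$ in polar coordinates. A \emph{wedge domain} in $\R^{n+1}$ is a set isometric to $W_\theta\times\R^{n-1}$. Following \cite{MW}, a \emph{locally wedge-shaped manifold} is a smooth Riemannian manifold $M^{n+1}\subset\R^L$, with the induced metric, that is locally diffeomorphic to $\R^{n+1}$, a half-space, or a wedge with $\theta<\pi$. The boundary is the union of the smooth part $\bd^FM$ and the edge $\bd^EM$. Near the edge we denote the inward unit normals of the two faces by $N_\pm$, and we set $A_\pm(X,Y)=-\la\nabla_XN_\pm,Y\ra$. If $M$ is compact, its angles lie in some interval $[\theta_0,\pi-\theta_0]$ with $\theta_0>0$. Euclidean balls are denoted by $\mB_r$.

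\subsection{Free boundary minimal hypersurfaces}
\begin{definition}
An \emph{FBMH} in $M$ is a two-sided minimal immersion into $M$ of a connected $n$-manifold $\Sigma$ with faces and edges, such that:
\begin{itemize}
\item the immersion is smooth away from $\bd^E\Sigma$, and is $C^{1,\alpha}$ near each point of $\bd^E\Sigma$ for some $\alpha>0$;
\item locally, each face of $\Sigma$ is mapped into one closed face of $M$, which $\Sigma$ meets orthogonally;
\item at a point of $\bd^E\Sigma$, the two faces of $\Sigma$ are mapped into the two different faces of $M$.
\end{itemize}
The \emph{touching set} consists of the interior points mapped to $\bd M$ and the face points mapped to $\bd^EM$. We say that $\Sigma$ is \emph{stable} if
\begin{equation}\label{eq:stab}
\int_\Sigma|\nabla\psi|^2-\big(|A|^2+\Ric(\nu,\nu)\big)\psi^2-\int_{\bd\Sigma}A_{\bd M}(\nu,\nu)\psi^2\ge0
\end{equation}
for all $\psi\in\Lip_c(\Sigma)$ supported away from $\bd^E\Sigma$ and from the touching set.
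\end{definition}

This is stability away from the touching set, as in \cite{GWZ}. By \cite[Section 3]{MW}, each component of a stable almost properly embedded FBMH in the sense of that paper is a stable FBMH in our sense.

In the next lemma and below, $M$ is either compact or a wedge domain. For a wedge domain one may take $\rho_0=\infty$.

\begin{lemma}\label{lem:graph}
There are $\eps_0,\rho_0>0$, depending on $M$, with the following property. Suppose that $\rho\le\rho_0$, that $B_\rho(p)$ has compact closure, and that $\nu\colon\Sigma\to\R^L$ oscillates by at most $\eps_0$ on $B_\rho(p)$. Then, in a chart of $M$, the ball $B_{\rho/4}(p)$ lies in a piece of $\Sigma$ that is a graph with small gradient over $D\cap\mB_{\rho/2}$. Here $D$ is a hyperplane, a half-hyperplane or a wedge, and the faces of $\Sigma$ lie over the faces of $D$.
\end{lemma}

\begin{proof}
Choose a chart in which the metric is almost Euclidean and $M$ is an intersection of at most two half-spaces $\{\ell_j\ge0\}$. Let $I$ be the set of those $j$ for which a face of $\Sigma$ in $B_\rho(p)$ is attached to $\{\ell_j=0\}$. By orthogonality there is a unit vector $e$ close to $\nu(p)$ with $d\ell_j(e)=0$ for $j\in I$. Projection along $e$ maps $B_\rho(p)$ into $D=e^\perp\cap\bigcap_{j\in I}\{\ell_j\ge0\}$, and its differential is almost isometric.

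The functions $\ell_j$, $j\in I$, are nonnegative on $B_\rho(p)$ and have independent differentials there. Hence each vanishes only on the faces attached to it, and the projection is a local homeomorphism to $D$. Since $D$ is convex, we obtain the graph by lifting the segments that start at the image of $p$.
\end{proof}

\section{Free boundary minimal graphs near the edge}\label{sec:edge}

Let $D=W_\theta\times\R^{n-2}$ with $\theta\in[\theta_0,\pi-\theta_0]$. We use coordinates $(z,y,t)$ on $D\times\R$, and polar coordinates $(r,\phi)$ for $z\in W_\theta$. Let $g$ be a metric on $D\times\R$ with $g(0)=\delta$ and $\|g\|_{C^6}+\|g^{-1}\|_{C^0}\le K$. Suppose that the graph of $w\colon D\cap\mB_1\to\R$ is an FBMH, with
\[
w(0)=0,\qquad Dw(0)=0,\qquad\|w\|_{C^{1,\alpha}}\le K .
\]
Put $m=\pi/\theta>1$. We decrease $\alpha$ so that Lemma \ref{lem:schauder} applies and $2+\alpha<2\pi/(\pi-\theta_0)$. The constants $C$ and $r_0$ below depend only on $n,\theta_0,K,\alpha$.

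\begin{proposition}\label{prop:edge}
Let $\sigma_0=|\sigma(\bd_t)|$ at the origin. The following hold at all points of the graph with $0<r\le r_0$ and $|y|\le Kr$.
\begin{enumerate}
\item[(i)] If $\theta\le\pi/2$, then $|A|\le C+C\sigma_0\min\{|\log r|,1/\cos\theta\}$.
\item[(ii)] If $\theta\ge\pi/2$ and $|A|$ is bounded near the origin, then $|A|\le C$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iii)] if $\theta\le\pi/2$ and $|A|\le\bar A$ near the origin, then $\sigma_0\le C(1+\bar A)\cos\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We expand $w$ in angular modes, as is classical for corner problems \cite{Kon}, and keep the constants uniform as $\theta$ crosses $\pi/2$.

\emph{Step 1: reduction to a slice.} The function $w$ is critical for an elliptic integral $\int\mathcal F(z,y,w,Dw)$, with test functions that need not vanish on $\bd D$. Its difference quotients in $y$ therefore satisfy the hypotheses of Lemma \ref{lem:schauder} uniformly, and
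\begin{equation}\label{eq:tang}
\|D_yw\|_{C^{1,\alpha}(D\cap\mB_{1/2})}\le C .
\end{equation}
Let $U(z)=w(z,0)$. By \eqref{eq:tang}, $|w-U|\le Cr^2$ where $|y|\le2Kr$. On the faces, $w$ satisfies the oblique condition
\begin{equation}\label{eq:obl}
N_\pm^i\,\bd_iw=N_\pm^t ,
\end{equation}
and $N^t_\pm$ vanishes at the origin. Apply the classical Schauder estimates \cite[Chapter 6]{GT} on balls of radius a small multiple of $r$, which meet at most one face. This gives
\begin{equation}\label{eq:D2}
|D^2w(z,y)|\le C+Cr^{-2}\sup_{|z'|\le2r}|U(z')|\qquad\text{for }|y|\le Kr,\ r\le r_0 .
\end{equation}
It remains to estimate $U$.

By the minimal surface equation and \eqref{eq:tang},
\[
\Delta_zU=f_0+O\big(r^\alpha(1+|D^2w|)\big)
\]
for a constant $f_0$ with $|f_0|\le C$. Let $T_-=(1,0)$ and $T_+=(\cos\theta,\sin\theta)$ be the directions of the two sides of $W_\theta$. At the origin, $N_-=(0,1)$ and $N_+=(\sin\theta,-\cos\theta)$. Expanding \eqref{eq:obl} along the sides gives
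\[
\bd_{N_\pm(0)}U=c_\pm r+O(r^{1+\alpha}),\qquad c_\pm=A_\pm(\eta_\pm,\bd_t)-\Gamma^t(T_\pm,N_\pm),
\]
where $\Gamma^t$ denotes the Christoffel symbols at the origin. Every symmetric bilinear form $S$ satisfies
\[
S(T_+,N_+)-S(T_-,N_-)=\cos\theta\,\big[\sin\theta\,(S_{11}-S_{22})-2\cos\theta\,S_{12}\big].
\]
Hence $c:=c_--c_+$ satisfies
\begin{equation}\label{eq:c}
\big||c|-\sigma_0\big|\le C|\cos\theta| .
\end{equation}

\emph{Step 2: the modes $k\neq1$.} Let $U_k(r)=\int_0^\theta U\cos(km\phi)\,d\phi$, so that $|U|\le C\sum_{k\ge0}|U_k|$. Integrating by parts in $\phi$,
\begin{equation}\label{eq:ode}
(r\bd_r)^2U_k-k^2m^2U_k=r^2\big(\theta f_0\delta_{k0}+c_-+(-1)^kc_++E_k\big).
\end{equation}
Suppose that
\begin{equation}\label{eq:hyp}
|U|\le Lr^{2-\delta}\ \text{ for }r\le2r_0,\qquad\text{where }L\ge1\text{ and }0\le\delta<1 .
\end{equation}
Then \eqref{eq:D2} gives $|E_k|\le CLr^{\alpha-\delta}$, uniformly in $k$. For $k=0$ we integrate \eqref{eq:ode} twice from $r=0$. For $k\ge2$ we have $km>2+\alpha$, and the maximum principle gives
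\[
|U_k|\le|U_k(r_0)|(r/r_0)^{km}+Ck^{-2}r^2(1+Lr^{\alpha-\delta}).
\]
Summing over $k$,
\begin{equation}\label{eq:other}
\sum_{k\ne1}|U_k|\le Cr^2(1+Lr^{\alpha-\delta})\qquad\text{for }r\le r_0/2 .
\end{equation}

\emph{Step 3: the mode $k=1$.} Put $V=r^{-2}(r\bd_r+m)U_1$. Then $|V|\le Cr^{\alpha-1}$, and
\begin{equation}\label{eq:V}
rV'=(m-2)V+c+E_1,\qquad U_1(r)=r^{-m}\int_0^r\rho^{m+1}V(\rho)\,d\rho .
\end{equation}

(i) Here $m\ge2$, and $m-2$ is comparable to $\cos\theta$. Integrating \eqref{eq:V} from $r_0$ towards $0$ gives
\[
|V(r)|\le C+|c|\min\Big\{|\log r|,\frac1{m-2}\Big\}+CL\int_r^{r_0}\rho^{\alpha-\delta-1}d\rho .
\]
Together with \eqref{eq:other}, this improves \eqref{eq:hyp} by replacing $\delta$ with $\max\{\delta-\alpha/2,\alpha/2\}$ and $L$ with $CL$. Starting from $\delta=1-\alpha$, we reach $\delta=\alpha/2$ in boundedly many steps. One further step, with \eqref{eq:c}, gives
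\[
|U|\le Cr^2\big(1+\sigma_0\min\{|\log r|,1/\cos\theta\}\big).
\]
Now (i) follows from \eqref{eq:D2}.

(ii) Here $m\le2$, the function $V$ is bounded, and $L=1+\sup_{r\le2r_0}|U|/r^2$ is finite. We use \eqref{eq:hyp} with $\delta=0$ and integrate \eqref{eq:V} from $0$. If $m<2$, this gives $V=c/(2-m)+O(Lr^\alpha)$. If $m=2$, boundedness of $V$ forces $c=0$. In both cases $V=V_0+O(Lr^\alpha)$ for a constant $V_0$.

Evaluating at some $r_1\le r_0/2$ gives $|V_0|\le Cr_1^{\alpha-1}+CLr_1^\alpha$. We use this and \eqref{eq:other} for $r\le r_1$, and the trivial bound $|U|\le Cr^{1+\alpha}$ for $r\ge r_1$. The result is $L\le Cr_1^{\alpha-1}+CLr_1^\alpha$. Choosing $r_1$ small gives $L\le C$, and (ii) follows from \eqref{eq:D2}.

(iii) Here $|V|\le C(1+\bar A)$ for small $r$, and $E_1\to0$ as $r\to0$. Averaging the first equation of \eqref{eq:V} over long intervals in $\log r$ gives $|c|\le C(m-2)(1+\bar A)$. We conclude by \eqref{eq:c}.
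\end{proof}

We measure the oscillation of the normal by the scale-invariant quantity
\[
[\nu]_{p,\rho}=\rho^{1/2}\sup_{x\ne x'\in B_\rho(p)}\frac{|\nu(x)-\nu(x')|}{d(x,x')^{1/2}} .
\]

\begin{corollary}\label{cor:local}
Let $\Sigma$ be an admissible FBMH in $M$. Then $\nu$ is locally H\"older continuous with every exponent less than one. If $\rho\le\rho_0$, $B_\rho(p)$ has compact closure and $[\nu]_{p,\rho}\le1$, then
\[
|A|(p)\le\frac C\rho+C\sup_{q\in\bd^E\Sigma\cap B_\rho(p)}\min\Big\{\Lambda_\Sigma(q),\ |\sigma_q|\log^+\frac\rho{d(p,\bd^E\Sigma)}\Big\},
\]
where $C=C(M)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:graph}, $\Sigma$ is a graph with uniform $C^{1,1/2}$ bounds at a scale $\rho'$ that is a fixed small multiple of $\rho$. If $d(p,\bd^E\Sigma)$ is at least a small fixed multiple of $\rho'$, the classical Schauder estimates give $|A|(p)\le C/\rho$.

Otherwise let $q$ be a nearest edge point. Rescale by $1/\rho'$, which multiplies $A$ and $\sigma$ by $\rho'$. After a linear change of coordinates at $q$ we are in the setting of Proposition \ref{prop:edge}. The point $p$ has $|y|\le Kr$, with $r$ comparable to $d(p,\bd^E\Sigma)/\rho$. If $\theta(q)\ge\pi/2$ and $|A|$ is bounded near $q$, we apply part (ii). If not, then $\theta(q)\le\pi/2$ by admissibility, and we apply part (i).

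The same argument, with the H\"older exponent of the given immersion, shows that $|A|\le C_\Sigma(1+|\log r|)$ near any edge point. This proves the first assertion.
\end{proof}

\section{Bernstein-type theorem in Euclidean wedge domains}\label{sec:bern}

The goal of this section is the following case of Theorem \ref{thm:bern}.

\begin{theorem}\label{thm:bdd}
Let $2\le n\le6$, and let $\Omega$ be a wedge domain or all of $\R^{n+1}$. Every complete stable FBMH $\Sigma$ in $\Omega$ with $\sup|A|<\infty$ is flat.
\end{theorem}

We begin by showing that the touching set plays no role.

\begin{lemma}\label{lem:touch}
If $\Sigma$ is not flat, then $\int|A|^2\psi^2\le\int|\nabla\psi|^2$ for all $\psi\in\Lip_c(\Sigma)$.
\end{lemma}

\begin{proof}
Affine functions are harmonic on $\Sigma$. If an interior point touched $\bd\Omega$, the maximum principle would make $\Sigma$ flat.

Near a face point, $\Sigma$ extends by reflection to an analytic minimal hypersurface. Let $\ell$ be the linear function that vanishes on the edge of $\Omega$ and whose gradient is tangent to the relevant face of $\Omega$. Then $\bd_\eta\ell=0$ on the face of $\Sigma$, and the touching points are the zeros of $\ell$ on that face. If these had non-empty interior in the face, unique continuation would give $\ell\equiv0$, and $\Sigma$ would be flat. So the touching set lies in a countable union of submanifolds of dimension $n-2$.

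Thus the union of $\bd^E\Sigma$ and the touching set is a closed set of zero capacity. Since $|A|$ is bounded, \eqref{eq:stab} extends across it.
\end{proof}

For the rest of the section we assume that $\Sigma$ is not flat. The inequality of Lemma \ref{lem:touch} passes to $\Sigma\times\R^{6-n}$, so we may also assume that $n=6$.

\subsection{A family of Green potentials}
Fix a nonzero function $f\ge0$ in $C_c^\infty(\operatorname{int}\Sigma)$.

\begin{lemma}\label{lem:green}
For each $\tau\in[0,1)$ there is a positive, locally Lipschitz weak solution $u_\tau$ of
\[
-\Delta u-\tau|A|^2u=f\ \text{ in }\Sigma,\qquad\bd_\eta u=0\ \text{ on }\bd\Sigma ,
\]
such that $u_\tau\to0$ at infinity and $|\nabla\log u_\tau|$ is bounded. Moreover,
\begin{equation}\label{eq:logconv}
u_{(1-\delta)\tau+\delta\bar\tau}\le u_\tau^{1-\delta}u_{\bar\tau}^{\delta}\qquad\text{for }\tau,\bar\tau\in[0,1),\ \delta\in[0,1].
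\end{equation}
\end{lemma}

\begin{proof}
The constant vector $e=N_++N_-$ satisfies $\la e,\eta\ra=-(1-\cos\theta)<0$ on the faces of $\Sigma$. Integrating $\Div_\Sigma(|\psi|e)$ gives $\int_{\bd\Sigma}|\psi|\le C\int_\Sigma|\nabla\psi|$. Combined with the Michael--Simon inequality \cite{MS}, this yields
\[
\|\psi\|_{L^3}\le C\|\nabla\psi\|_{L^2}\qquad\text{for }\psi\in\Lip_c(\Sigma).
\]
Let $\mathcal D\subset L^3$ be the completion of $\Lip_c(\Sigma)$ in the Dirichlet norm. By Lemma \ref{lem:touch}, the form $\int|\nabla\psi|^2-\tau|A|^2\psi^2$ is coercive on $\mathcal D$. So there is a unique solution $u_\tau\in\mathcal D$, and testing with its negative part shows that $u_\tau\ge0$.

By Lemma \ref{lem:graph}, $\Sigma$ has charts of uniform size in which the metric is uniformly Lipschitz. In these charts the local boundedness and Harnack estimates hold up to the boundary, by a bi-Lipschitz reflection. They show that $u_\tau>0$ and, because $u_\tau\in L^3$, that $u_\tau\to0$ at infinity. Lemma \ref{lem:schauder} and the Harnack inequality give $|\nabla u_\tau|\le Cu_\tau$.

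Let $\tau'=(1-\delta)\tau+\delta\bar\tau$ and $h=u_\tau^{1-\delta}u_{\bar\tau}^\delta$. By convexity of $|\cdot|^2$ and the arithmetic-geometric mean inequality,
\[
-\frac{\Delta h}h\ge\tau'|A|^2+f\Big(\frac{1-\delta}{u_\tau}+\frac\delta{u_{\bar\tau}}\Big)\ge\tau'|A|^2+\frac fh .
\]
So $h$ is a weak supersolution of the problem with parameter $\tau'$. Let $u^{(j)}$ solve that problem among the functions in $\mathcal D$ that vanish outside a ball $B_j(p)$. Testing with $(u^{(j)}-h)_+$ gives $u^{(j)}\le h$. Since $u^{(j)}\to u_{\tau'}$ in $\mathcal D$, we obtain \eqref{eq:logconv}.
\end{proof}

\subsection{A weighted integral inequality}
Fix $\tau$ and an exponent $s$, and write
\[
u=u_\tau,\qquad Y=-\nabla\log u,\qquad H=\nabla Y,\qquad a=|A|^2,\qquad b=|Y|^2,\qquad v=\nabla|A| .
\]
Then
\begin{equation}\label{eq:divY}
\tr H=\Div Y=b+\tau a+f/u .
\end{equation}
Put $\hat A=A/|A|$, $e_1=Y/|Y|$ and $t=|\hat Ae_1|^2$, so that $|AY|^2=tab$. Where $A$ or $Y$ vanishes we choose the traceless unit tensor $\hat A$ or the unit vector $e_1$ arbitrarily. This is harmless, because the derivative of $A$ or $Y$ vanishes almost everywhere on its zero set.

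Since $\hat A$ is traceless of norm one in dimension six, its eigenvalues $k_i$ satisfy
\begin{equation}\label{eq:alg}
k_i^2\le\tfrac56,\qquad\sum_ik_i^4\le\tfrac7{10}.
\end{equation}
The second bound, which is also used in \cite{HLW}, follows from the identity
\[
4\sum_{i<j}\Big(k_ik_j+\tfrac14(k_i^2+k_j^2)-\tfrac1{20}\Big)^2=\tfrac{21}{10}-3\sum_ik_i^4 .
\]
In particular, $0\le t\le5/6$.

\begin{lemma}\label{lem:point}
The following inequalities hold almost everywhere.
\begin{enumerate}
\item[(i)] For $0\le\beta<4/3$ and $\gamma\in\R$,
\[
|\nabla A|^2-\beta|v|^2+2\gamma|A|\la v,Y\ra+\gamma^2F(t)\,ab\ge0,\qquad F(t)=\frac1{3-\beta}+\frac{6t}{(4-3\beta)(3-\beta)} .
\]
\item[(ii)] For $0\le\omega\le1$ and $\mu,c_*\in\R$, and with $\kappa=\tr H$,
\begin{multline*}
|H|^2-\omega|He_1|^2-2\mu\la A^2,H\ra+2c_*H(Y,Y)\\
\ge-\frac{(\kappa+\mu(6t-1)a-5c_*b)^2}{30-25\omega}+\frac{\kappa^2}5-\frac25\mu(1-t)a\kappa-\mu^2\Theta(t)a^2,
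\end{multline*}
where $\Theta(t)=\big(\frac56-t\big)\big(\frac35+\frac65t+\frac{2\omega t}{2-\omega}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tensor $\nabla A$ is symmetric and traceless. For a vector $\xi$ we have $\la v,\xi\ra=\la\nabla A,\hat A\otimes\xi\ra$. The symmetrization of $\hat A\otimes\xi$ has squared norm $\frac13|\xi|^2+\frac23|\hat A\xi|^2$ and trace $\frac23\hat A\xi$. Its trace part has squared norm $\frac38|\frac23\hat A\xi|^2=\frac16|\hat A\xi|^2$. Hence
\[
\la v,\xi\ra^2\le|\nabla A|^2\la G\xi,\xi\ra,\qquad G=\tfrac13I+\tfrac12\hat A^2 .
\]
Taking $\xi=G^{-1}v$ gives $|\nabla A|^2\ge\la G^{-1}v,v\ra$, and $G^{-1}\ge4/3$ by \eqref{eq:alg}. Minimizing over $v$,
\[
\la(G^{-1}-\beta)v,v\ra+2\gamma|A|\la v,Y\ra\ge-\gamma^2ab\,\la(G^{-1}-\beta)^{-1}e_1,e_1\ra .
\]
The function $x\mapsto\big((\frac13+\frac x2)^{-1}-\beta\big)^{-1}$ is convex on $[0,5/6]$, and $F$ is its chord. So the last inner product is at most $F(t)$.

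(ii) Let $B=\hat A^2$, so that $B_{11}=t$ and $\tr B=1$. Put $h=H_{11}$, $\xi=(H_{1j})_{j>1}$ and $\zeta=(B_{1j})_{j>1}$. Let $H'$ and $B'$ be the traceless parts of the restrictions of $H$ and $B$ to $e_1^\perp$. The left side equals
\begin{multline*}
\big(\tfrac65-\omega\big)h^2-\tfrac25h\big(\kappa+\mu(6t-1)a-5c_*b\big)+\tfrac15\kappa^2-\tfrac25\mu(1-t)a\kappa\\
+(2-\omega)|\xi|^2-4\mu a\la\xi,\zeta\ra+|H'|^2-2\mu a\la B',H'\ra .
\end{multline*}
We minimize over $h$, $\xi$ and $H'$. It remains to check that $|B'|^2+\frac4{2-\omega}|\zeta|^2\le\Theta(t)$. This follows from two consequences of \eqref{eq:alg}:
\[
|B'|^2+2|\zeta|^2=|B|^2-t^2-\tfrac15(1-t)^2\le\big(\tfrac56-t\big)\big(\tfrac35+\tfrac65t\big),
\]
and $|\zeta|^2=|Be_1|^2-t^2\le t\big(\tfrac56-t\big)$.
\end{proof}

We shall move the parameters $(\tau,s)$ along the path
\[
\mathcal P=\big(\{0\}\times[0.6,1]\big)\cup\big([0,0.98]\times\{0.6\}\big).
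\]

\begin{proposition}\label{prop:coer}
There is a constant $C_0$ such that, for all $(\tau,s)\in\mathcal P$ and all $\varphi\in\Lip_c(\Sigma)$ vanishing near $\spt f$,
\begin{equation}\label{eq:coer}
\int(a^2+b^2)u^s\varphi^4\le C_0\int u^s|\nabla\varphi|^4 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi\in\Lip_c(\Sigma)$ vanish near $\spt f$ and near $\bd^E\Sigma$, and put
\[
\mathcal E=\int\Big[\big(|H|+|\nabla A|+a+b\big)\sqrt{a+b}\,|\psi||\nabla\psi|+(a+b)|\nabla\psi|^2\Big]u^s .
\]
We write $P\lesssim P'$ if $\int(P-P')u^s\psi^2\le C\mathcal E$ for a universal $C$. We write $P\simeq P'$ if this holds in both directions.

\emph{Step 1: integral identities.} Near a face point, $\Sigma$ and $u$ extend smoothly by reflection. Each vector field $X$ below is invariant under this reflection, and is therefore tangent to the face. Integrating $\Div(u^s\psi^2X)$ then gives $\Div X\simeq s\la X,Y\ra$.

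We use \eqref{eq:divY}, the Gauss equation $\Ric=-A^2$, the Codazzi identity $\Div A^2=\frac12\nabla a$, and Simons' identity $\frac12\Delta a=|\nabla A|^2-a^2$ \cite{Sim}. Set $Z=\frac12\big((1-s)ab+\tau a^2\big)$. We obtain
\begin{align}
X&=bY:&H(Y,Y)&\simeq\tfrac12\big((s-1)b^2-\tau ab\big),\label{i1}\\
X&=HY-(\tr H)Y:&|H|^2&\simeq\tfrac{(1-s)(2-s)}2b^2+\big(t+\tau(2-\tfrac32s)\big)ab+\tau^2a^2,\label{i2}\\
X&=A^2Y-\tfrac a2Y:&\la A^2,H\ra&\simeq stab+Z,\label{i3}\\
X&=aY:&|A|\la v,Y\ra&\simeq-Z,\label{i4}\\
X&=\tfrac12\nabla a:&|\nabla A|^2&\simeq a^2-sZ .\label{i5}
\end{align}
For \eqref{i2} we used $\Div X=|H|^2-(\tr H)^2-|AY|^2$ and \eqref{i1}. For \eqref{i5} we used \eqref{i4}.

Next, apply Lemma \ref{lem:touch} to $|A|u^{s/2}\psi$ and to $|Y|u^{s/2}\psi$. This gives $a^2\lesssim|v-\frac s2|A|Y|^2$ and $ab\lesssim|He_1-\frac s2|Y|Y|^2$. By \eqref{i4} and \eqref{i1},
\begin{equation}\label{i6}
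|v|^2\gtrsim a^2-sZ-\tfrac{s^2}4ab,\qquad|He_1|^2\gtrsim\big(1-\tfrac{s\tau}2\big)ab-\tfrac{s(2-s)}4b^2 .
\end{equation}

\emph{Step 2: a negative combination.} Add $\lambda\ge0$ times Lemma \ref{lem:point}(i) to Lemma \ref{lem:point}(ii), with
\[
c_*=\tfrac15+\big(\tfrac65-\omega\big)\big(\tfrac{1-s}2+\chi\big)
\]
for a parameter $\chi\in\R$. Substituting \eqref{i1}--\eqref{i6} and $\kappa=b+\tau a$, we find
\begin{equation}\label{eq:Q}
Q:=Q_1b^2+Q_2(t)\,ab+Q_3(t)\,a^2\gtrsim0 .
\end{equation}
With $\Gamma=\gamma+(1-\beta)s/2$, the coefficients are
\begin{align*}
Q_1&=\tfrac1{10}(2s-1)(s-3)+\tfrac\omega4+\big(\tfrac65-\omega\big)\chi^2,\\
Q_2(t)&=\tau\big[\tfrac35-\tfrac7{10}s-\tfrac85\chi+\omega(\tfrac12+\chi)\big]-\omega+\tfrac25\mu(2s-1+\chi)\\
&\qquad+t\big[1-\tfrac45\mu(2+s+3\chi)\big]+\lambda\big[\tfrac14\beta s^2-\Gamma(1-s)+\gamma^2F(t)\big],\\
Q_3(t)&=\tfrac45\tau^2-\tfrac15(3+2t)\mu\tau+\frac{(\tau+\mu(6t-1))^2}{30-25\omega}+\mu^2\Theta(t)-\lambda(\Gamma\tau+\beta-1).
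\end{align*}
In Appendix \ref{app:table} we divide $\mathcal P$ into five segments. On each we give constants $\omega,\chi,\mu,\beta,\gamma,\lambda$ such that $Q\le-c(a^2+b^2)$ for all $a,b\ge0$ and $t\in[0,5/6]$, with a fixed $c>0$. Hence $a^2+b^2\lesssim0$.

\emph{Step 3: the error terms.} By \eqref{i2} and \eqref{i5}, also $|H|^2+|\nabla A|^2\lesssim0$. Young's inequality now absorbs the first part of $\mathcal E$, leaving
\[
\int(a^2+b^2)u^s\psi^2\le C\int(a+b)u^s|\nabla\psi|^2 .
\]
The functions $a$, $b$ and $u$ are bounded, and $\bd^E\Sigma$ has zero capacity. So this inequality extends to functions $\psi$ that do not vanish near $\bd^E\Sigma$. Taking $\psi=\varphi^2$ and applying the Cauchy--Schwarz inequality gives \eqref{eq:coer}.
\end{proof}

\subsection{Continuation along the path}
Call a positive function $h$ on $\Sigma$ \emph{parabolic} if there are $\varphi_j\in\Lip_c(\Sigma)$ with $0\le\varphi_j\le1$, eventually equal to $1$ on each compact set, such that $\int h|\nabla\varphi_j|^4\to0$. If $h$ is parabolic and $0<h'\le Ch$, then $h'$ is parabolic.

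\begin{lemma}\label{lem:step}
There is $\eps>0$ such that, if $(\tau,s)\in\mathcal P$ and $u_\tau^s$ is parabolic, then $u_\tau^{s-\eps}$ is parabolic.
\end{lemma}

\begin{proof}
Let $\zeta$ be a Lipschitz function with $0\le\zeta\le1$ that vanishes near $\spt f$ and equals $1$ outside a compact set. Apply \eqref{eq:coer} to $\varphi=\zeta\varphi_j(u+\delta)^{-\eps/4}$ with $\delta>0$. This gives
\[
\int b^2u^s\varphi^4\le27C_0\Big[\int u^{s-\eps}|\nabla\zeta|^4+\delta^{-\eps}\int u^s|\nabla\varphi_j|^4+\Big(\frac\eps4\Big)^4\int b^2u^s\varphi^4\Big].
\]
Fix $\eps$ with $27C_0(\eps/4)^4\le1/2$ and absorb the last term. Letting $j\to\infty$ and then $\delta\to0$ shows that $\int b^2u^{s-\eps}<\infty$.

The functions $\varphi_\delta=\min\{1,(u/\delta-1)_+\}$ have compact support, because $u\to0$ at infinity. They satisfy
\[
\int u^{s-\eps}|\nabla\varphi_\delta|^4\le16\int_{\{\delta<u<2\delta\}}b^2u^{s-\eps}\longrightarrow0\qquad\text{as }\delta\to0 .\qedhere
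\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
We first show that $u=u_0$ is parabolic. For small $\delta$, let
\[
\varphi=\min\Big\{1,\frac{\log^+(u/\delta^2)}{|\log\delta|}\Big\}.
\]
Testing the equation with $\varphi$ gives $\int_{\{\delta^2<u<\delta\}}bu\le|\log\delta|\int f$. Since $b$ is bounded, $\int u|\nabla\varphi|^4\le C|\log\delta|^{-3}\to0$.

Each $u_\tau$ is bounded. So finitely many applications of Lemma \ref{lem:step} show that $u_0^{0.6}$ is parabolic.

Now suppose that $u_\tau^{0.6}$ is parabolic, and let $\tau\le\tau'\le\min\{\tau+\eps/100,\,0.98\}$. By \eqref{eq:logconv} with $\bar\tau=0.99$, we have $u_{\tau'}^{0.6}\le Cu_\tau^{0.6-\eps}$. By Lemma \ref{lem:step}, $u_{\tau'}^{0.6}$ is parabolic. After finitely many steps we conclude that $u^s$ is parabolic for $(\tau,s)=(0.98,0.6)$.

At this endpoint there is an estimate that also holds across $\spt f$. Let $\psi\in\Lip_c(\Sigma)$ vanish only near $\bd^E\Sigma$. We read $\lesssim$ and $\simeq$ with the smaller error term
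\[
\int\big(|A||\nabla A|+a|Y|\big)|\psi||\nabla\psi|u^s .
\]
Since $\Div Y\ge b+\tau a$ everywhere, the fields $aY$ and $\frac12\nabla a$ give
\[
|A|\la v,Y\ra\lesssim-Z,\qquad|\nabla A|^2\simeq a^2+s|A|\la v,Y\ra .
\]
In particular $|\nabla A|^2\lesssim a^2$. Lemma \ref{lem:point}(i) with $\beta=0$, $\gamma=0.73$ and $F\le3/4$ now yields
\[
0\lesssim a^2-2.06\,Z+\tfrac34(0.73)^2ab=-0.0094\,a^2-0.012325\,ab .
\]
Absorbing the error term by Young's inequality,
\[
\int a^2u^s\psi^2\le C\int au^s|\nabla\psi|^2 .
\]
As before, this extends to all $\psi\in\Lip_c(\Sigma)$. With $\psi=\varphi_j^2$ we obtain
\[
\int a^2u^s\varphi_j^4\le C\int u^s|\nabla\varphi_j|^4\longrightarrow0 .
\]
Thus $A\equiv0$, contrary to our assumption.
\end{proof}

\section{Curvature estimates for stable free boundary minimal hypersurfaces}\label{sec:curv}

\subsection{The blow-up argument}
Since $|A|$ need not be bounded at the edge, we blow up with respect to $[\nu]$ instead.

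\begin{proposition}\label{prop:blow}
Let $2\le n\le6$, and let $M$ be a compact locally wedge-shaped manifold or a wedge domain. There is $c=c(M)>0$ with the following property. If $\Sigma$ is an admissible stable FBMH, $R\le1$, and $B_R(p)$ has compact closure, then $[\nu]_{p,cR}\le1$.
\end{proposition}

\begin{proof}
For $x\in B_{R/2}(p)$, let $\varrho(x)=\sup\{\rho\le R/4:[\nu]_{x,\rho}\le1\}$. By the first assertion of Corollary \ref{cor:local}, $\varrho$ has a positive lower bound, depending on $\Sigma$.

If the proposition fails, there are $\Sigma_i,p_i,R_i$ with $\varrho(p_i)/R_i\to0$. Choose $x_i\in B_{R_i/2}(p_i)$ at which
\[
\frac{R_i/2-d(x,p_i)}{\varrho(x)}
\]
is at least half its supremum. Translate $x_i$ to the origin and dilate by $1/\varrho_i$, where $\varrho_i=\varrho(x_i)\to0$. After this dilation $[\nu]_{x_i,2}>1$, and $\varrho\ge1/4$ on balls about $x_i$ whose radii tend to infinity. Along a subsequence, the dilated ambient spaces converge smoothly to some $\Omega$ that is a wedge domain or $\R^{n+1}$.

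The dilated twists are $O(\varrho_i)$. So Corollary \ref{cor:local} gives, on the large balls,
\begin{equation}\label{eq:resc}
|A_{\Sigma_i}|\le C+C\varrho_i\log^+\frac1{d(\cdot,\bd^E\Sigma_i)} .
\end{equation}
Hence the local graphs of Lemma \ref{lem:graph} have uniform size and are uniformly bounded in $C^{1,3/4}$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of the pointed immersions $(\Sigma_i,x_i)$ converges to a complete FBMH $\Sigma_\infty$ in $\Omega$. The convergence is locally $C^{1,2/3}$, and it is smooth away from $\bd^E\Sigma_\infty$. By \eqref{eq:resc}, $|A_{\Sigma_\infty}|\le C$.

Consider a compact subset of $\Sigma_\infty$ that avoids the edge and the touching set. For large $i$, the corresponding subsets of $\Sigma_i$ have the same property. So \eqref{eq:stab} passes to the limit, and $\Sigma_\infty$ is stable. By Theorem \ref{thm:bdd}, $\Sigma_\infty$ is flat. Then $[\nu]_{x_i,2}\to0$, a contradiction.
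\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bern}]
A wedge domain is invariant under dilations, so Proposition \ref{prop:blow} holds for all $R>0$. Thus $|\nu(x)-\nu(p)|\le(d(x,p)/cR)^{1/2}$ for all large $R$, and $\nu$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Decrease $c$ so that $c\le\min\{\rho_0,1\}$. The theorem follows from Proposition \ref{prop:blow} and Corollary \ref{cor:local} with $\rho=cR$, since $\sigma$ is bounded on $\bd^EM$. Under either set of hypotheses in Corollary \ref{cor:main}, $\Sigma$ is admissible and $\Lambda_\Sigma\le\Lambda$. This gives \eqref{eq:CR}.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Let $S\subset\R^4\times\R^4$ be a smooth leaf of the minimal foliation on one side of the Simons cone \cite{BDG,HS}. It is invariant under $O(4)\times O(4)$, and the Jacobi field $\la x,\nu\ra$ does not vanish on it. Take the sector $W_\theta$ in a $2$-plane of the first factor $\R^4$. By symmetry, $S\times\R^{n-7}$ meets the faces of the wedge orthogonally, and $\la x,\nu\ra$ satisfies the Neumann condition. So the part inside the wedge is a stable FBMH, and it is not flat.

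(ii) and (iii). Only edge points $q$ with $\pi/2-\eps<\theta(q)\le\pi/2$ matter, for a small fixed $\eps$. In (ii) we may also assume that $\theta(q)<\pi/2$. Choose a unit vector $e\in T_q\bd^EM$ with $\sigma_q(e)=|\sigma_q|$. We construct a stable FBMH of uniform size through $q$ whose normal is close to $e$.

After a fixed dilation there is a chart at $q$ in which $M=\{z_1,z_2\ge0\}$, $\bd_t=e$ at $q$, and the metric is close to the Euclidean one in $C^6(\mB_1)$. Modify the metric outside $\mB_{1/4}$ so that it is Euclidean outside $\mB_{1/2}$ and remains close to Euclidean. Consider graphs $t=w$ over $D'=[0,1]^2\times(\R/2\mathbb Z)^{n-2}$. The first variation of area $\mathcal A_g(w)$ lies in the Banach space $\mathcal X$ of functionals
\[
\psi\mapsto\int_{D'}\la F,D\psi\ra+f\psi,\qquad F\in C^\alpha,\ f\in L^\infty .
\]
Fix a smooth function $f_1$ on $D'$ with integral one, supported outside $\mB_{1/2}$. Consider the map
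\[
C^{1,\alpha}(D')\times\R\to\mathcal X\times\R,\qquad(w,\lambda)\mapsto\big(\mathcal A_g(w)-\lambda f_1,\ w(0)\big).
\]
For the Euclidean metric, its derivative at $(0,0)$ is an isomorphism, by solvability of the Neumann problem and Lemma \ref{lem:schauder}. The implicit function theorem gives a small zero $(w,\lambda)$ for our metric. The graph of $w$ over $\mB_{1/8}$ is then an FBMH $\Sigma$ through $q$ with $|\nu(q)-e|\le1/2$.

By Proposition \ref{prop:edge}(i), $|A|\le C|\log r|$ near $q$, so $|A|^2$ is uniformly bounded in $L^n$ there. The Sobolev and trace inequalities then show that $\Sigma$ is stable on a ball about $q$ of uniform radius. In case (ii), $q$ is the only edge point of $\Sigma$, and $\Sigma$ is $C^{1,1}$-to-edge by Proposition \ref{prop:edge}(i).

In both cases, then, the assumed estimate \eqref{eq:CR} bounds $|A|$ near $q$ independently of $q$. Proposition \ref{prop:edge}(iii) gives $|\sigma_q|\le2|\sigma_q(\nu)|\le C\cos\theta(q)$.
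\end{proof}

\appendix

\section{Schauder estimate in wedge domains}

The following estimate is of a standard type; compare \cite{EL} and \cite[Appendix C]{MW2}. We include the proof of the form that we use.

\begin{lemma}\label{lem:schauder}
Let $D=W_\theta\times\R^{n-2}$ with $\theta\in[\theta_0,\pi-\theta_0]$, and let $K\ge1$. There is $\alpha_0(\theta_0,K)\in(0,1/2)$ such that the following holds for $0<\alpha\le\alpha_0$. Let $(a^{ij})$ be symmetric with eigenvalues in $[1/K,K]$, and assume $\|a^{ij}\|_{C^\alpha}+\|b^j\|_{L^\infty}\le K$. Suppose that $v\in W^{1,2}(D\cap\mB_1)$ satisfies
\[
\int_D(a^{ij}v_j+F^i)\psi_i+(b^jv_j+f)\psi=0
\]
for all $\psi\in C^1_c(\mB_1)$. Then
\[
\|v\|_{C^{1,\alpha}(D\cap\mB_{1/2})}\le C\big(\|v\|_{L^2}+\|F\|_{C^\alpha}+\|f\|_{L^\infty}\big),
\]
where $C=C(n,\theta_0,K,\alpha)$.
\end{lemma}

\begin{proof}
At interior and face points this is the classical estimate. Campanato's proof of it \cite[Chapter 5]{GM} applies at an edge point $x_0$ once we have a decay estimate for the problem with $a^{ij}$ and $F$ frozen at $x_0$ and with $b^j=f=0$.

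Subtract a linear function to remove $F(x_0)$, and change variables linearly. The frozen problem becomes the Neumann problem for the Laplacian in a wedge of some angle $\theta'$, where $\pi-\theta'$ is bounded below in terms of $\theta_0$ and $K$. By separation of variables, a solution $h$ in the unit ball is a sum of homogeneous solutions of degrees $j+k\pi/\theta'$, with integers $j,k\ge0$. Terms of different degree are orthogonal for the Dirichlet product on each ball about $x_0$. The term $\ell$ of degree one is a linear function along the edge. Hence, for $\rho\le1$,
\[
\int_{\mB_\rho}|Dh|^2\le\rho^n\int_{\mB_1}|Dh|^2,\qquad\int_{\mB_\rho}|D(h-\ell)|^2\le\rho^{n+2\alpha_1}\int_{\mB_1}|D(h-\ell)|^2,
\]
where $\alpha_1=\min\{1,\pi/\theta'-1\}$ and all balls are intersected with the wedge.

Take $\alpha_0<\alpha_1$, and normalize the norms on the right side of the asserted estimate to have sum one. Compare $v$ with the solution of the frozen problem that has the same values on the spherical part of the boundary. The usual iteration then gives an affine solution $\ell_{x_0}$ of the frozen problem, with bounded coefficients, such that
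\[
\int_{D\cap\mB_\rho(x_0)}|D(v-\ell_{x_0})|^2\le C\rho^{n+2\alpha}.
\]
Finally, apply the interior and face estimates to $v-\ell_{x_0}$ on balls whose radius is comparable to their distance from the edge, with $x_0$ the nearest edge point.
\end{proof}

\section{The constants in Proposition \ref{prop:coer}}\label{app:table}

We use the following constants on the five segments of $\mathcal P$.
\[
\begin{array}{c|l|cccccc}
&\text{segment}&\omega&\chi&\mu&\beta&\gamma&\lambda\\\hline
1&\tau=0,\ 0.6\le s\le1&0.17&0&0.45&1.3&0&0.8\\
2&s=0.6,\ 0\le\tau\le0.25&0.14&0.07&0.58&1.2&0.18&1.1\\
3&s=0.6,\ 0.25\le\tau\le0.4&0.14&0.07&0.63&1.1&0.26&1.3\\
4&s=0.6,\ 0.4\le\tau\le0.5&0.14&0.08&0.72&1&0.29&2.4\\
5&s=0.6,\ 0.5\le\tau\le0.98&0&0.14&0.8&1&0.35&2.5
\end{array}
\]

Fix $a,b\ge0$ and one row of constants. The form $Q$ in \eqref{eq:Q} has three convexity properties.
\begin{itemize}
\item It is convex in $t$. Indeed $Q_2$ is affine in $t$, and the coefficient of $t^2$ in $Q_3$ is $\mu^2\big(\frac{6\omega}{6-5\omega}-\frac{2\omega}{2-\omega}\big)\ge0$.
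\item For fixed $s$ it is convex in $\tau$. Indeed $Q_1$ does not depend on $\tau$, $Q_2$ is affine, and $Q_3$ is convex.
\item For $\tau=0$ it is convex in $s$. The coefficients of $s^2$ in $Q_1$, $Q_2$ and $Q_3$ are $\frac15$, $\frac14\lambda(2-\beta)$ and $0$.
\end{itemize}
It therefore suffices to check that $Q$ is negative definite at the endpoints of each segment, for $t=0$ and $t=5/6$. Here
\[
F(0)=\frac1{3-\beta},\qquad F(\tfrac56)=\frac3{4-3\beta},\qquad\Theta(0)=\frac12,\qquad\Theta(\tfrac56)=0 .
\]
The values, rounded to four decimals, are as follows.
\[
\begin{array}{c|l|r|rr|rr}
&(\tau,s)&Q_1&Q_2(0)&Q_3(0)&Q_2(\frac56)&Q_3(\frac56)\\\hline
1&(0,1)&-0.1575&0.2700&-0.1309&0.2033&-0.1142\\
 &(0,0.6)&-0.0055&-0.0116&-0.1309&0.0417&-0.1142\\\hline
2&(0,0.6)&-0.0078&0.0084&-0.0391&0.0027&-0.0169\\
 &(0.25,0.6)&-0.0078&0.0454&-0.1177&0.0397&-0.0891\\\hline
3&(0.25,0.6)&-0.0078&0.0203&-0.0454&0.0039&-0.0122\\
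 &(0.4,0.6)&-0.0078&0.0425&-0.0724&0.0260&-0.0350\\\hline
4&(0.4,0.6)&-0.0062&0.0324&-0.0601&0.0072&-0.0132\\
 &(0.5,0.6)&-0.0062&0.0458&-0.1030&0.0205&-0.0529\\\hline
5&(0.5,0.6)&-0.0245&0.1149&-0.1545&0.1032&-0.1545\\
 &(0.98,0.6)&-0.0245&0.0938&-0.2385&0.0821&-0.2385
\end{array}
\]
In all twenty cases $Q_1<0$, $Q_3<0$ and $Q_2^2<3.6\,Q_1Q_3$. A rounding error of at most $5\cdot10^{-5}$ in each entry cannot affect the required inequality $Q_2^2<4Q_1Q_3$. Hence $Q\le-c(a^2+b^2)$ on all of $\mathcal P$, for some $c>0$.

\end{document}
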